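# Fourier frames on sums of measures: the translational absolute continuity conjecture and a classification for Cantor measures

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that every measure with a Fourier frame is translationally absolutely continuous, as conjectured by Dutkay–Lai and Fu–Lai. We remove the packing hypothesis from the theorem of Fu and Lai that $\nu*\lambda+\delta_t*\nu$ has no Fourier frame. We then determine exactly when the sum of two frame-spectral integer-base Cantor measures of different dimensions has a Fourier frame. In particular, $\mu_4+\mu_8$ has nearly tight Fourier frames. This answers a question of Lev and disproves a second conjecture of Fu and Lai.

## 1. Introduction

Unless stated otherwise, measures are finite, positive, nonzero Borel measures on $\mathbb R^d$. Write $K_\mu$ for the closed support of $\mu$, and put $e_\xi(x)=e^{2\pi i\xi\cdot x}$ and $\hat\mu(\xi)=\int e_\xi\,d\mu$.

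A locally finite measure $\Gamma$ is a *frame measure* for $\mu$, with bounds $0<A\le B<\infty$, if
$$A\|f\|_{L^2(\mu)}^2\le\int|\langle f,e_\xi\rangle_{L^2(\mu)}|^2\,d\Gamma(\xi)\le B\|f\|_{L^2(\mu)}^2\qquad(f\in L^2(\mu)).\tag{1}$$
If $\Gamma$ can be taken to be the counting measure of a set, then $\mu$ has a *Fourier frame*, or is *frame-spectral*.

Following [FL], $\mu$ is *translationally absolutely continuous* if some Borel set $X\subset K_\mu$ of full measure has the following property. For every Borel $E\subset X$ with $\mu(E)>0$ and every $t$, the measure $F\mapsto\mu((F\cap E)+t)$ is absolutely continuous with respect to $\mu$. Otherwise $\mu$ is *translationally singular*.

For an integer $p\ge3$ and a real $a\neq0$, let $\mu_{p,a}$ be the law of $a\sum_{k\ge1}\varepsilon_kp^{-k}$, with $\varepsilon_k$ independent and uniform on $\{0,1\}$. Put $\mu_p=\mu_{p,1}$.

### Previous results

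- Dutkay and Lai [DL] bounded the Radon–Nikodym derivatives of translates by $B/A$, *assuming* translational absolute continuity. That every frame-spectral measure has this property is Conjecture 1.2 of [FL], which goes back to [DL].
- The main theorem of Fu and Lai [FL, Theorem 1.4] supports the conjecture. Let $\nu,\lambda$ be non-atomic and compactly supported, and suppose they form a *packing pair*, meaning $(K_\nu-K_\nu)\cap(K_\lambda-K_\lambda)=\{0\}$. Then $\nu*\lambda+\delta_t*\nu$ is translationally singular and has no frame measure. An example is $\mu_4+\mu_{16}$.
- Lev [L] constructed frame-spectral measures with components of different dimensions in $\mathbb R^d$, $d\ge2$. He asked [L, §5.1] whether a sum of two self-similar Cantor measures on $\mathbb R$ of different dimensions can be frame-spectral. Fu and Lai [FL, §5] conjectured that $\mu_4+\mu_8$ is not.
- For even $p$, the measure $\mu_p$ has an orthonormal basis of exponentials (Jorgensen–Pedersen [JP]). For odd $p$ it has no Fourier frame (de Dios Pont–Liehr–Taylor [DLT]). Wang–Tang [WT] and W.-J. Wang [W] showed that a uniform homogeneous self-similar measure with a frame measure has mutually singular first-level pieces.

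The recent results [DLT, WT, W] concern a single self-similar measure. To my knowledge, both conjectures and Lev's question have remained open.

### New results

**Theorem A.** *Let $\mu$ have a frame measure with bounds $A,B$. There is a Borel set $X\subset K_\mu$ of full measure such that*
$$\mu(E+t)\le\frac BA\,\mu(E)\qquad\text{for all Borel }E\subset X\text{ and all }t\in\mathbb R^d.\tag{2}$$
*In particular, $\mu$ is translationally absolutely continuous. Moreover, there is a translation-invariant Borel measure $m$, not necessarily $\sigma$-finite, with $\frac AB\,m|_X\le\mu\le m|_X$.*

Thus every measure with an orthogonal basis of exponentials is a restriction of a translation-invariant measure.

**Theorem B.** *Let $\lambda$ be non-atomic and let $t\in\mathbb R^d$.*

*(a) For every compactly supported $\nu$, the measure $\nu*\lambda+\delta_t*\nu$ has no frame measure.*

*(b) Let $\nu$ be any measure whose translates $\delta_s*\nu$, $s\in K_\lambda$, are pairwise singular. Then every measure $\rho$ with $\delta_t*\nu\ll\rho$ and $\nu*\lambda\not\perp\rho$ is translationally singular and has no frame measure.*

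Part (a) removes the packing hypothesis from the nonexistence statement of Fu and Lai. Part (b) contains their whole theorem, since for a packing pair the translates have disjoint supports.

Part (a) fails if two translates are added. For $\nu=\lambda=1_{[0,1]}dx$, the measure $\nu*\lambda+\nu+\delta_1*\nu$ has density between $1$ and $2$ on $[0,2]$, so the frequencies $\frac12\mathbb Z$ give a frame.

By a *Cantor measure* we mean the law $\mu$ on $\mathbb R$ of $t+\sum_{k\ge1}\varepsilon_kb^{-k}$, where:

- the base $b$ is an integer, and the $\varepsilon_k$ are independent and uniform on a finite set $D$;
- $0\in D\subset a\mathbb Z$ for some real $a\neq0$, and $2\le\#D<b$;
- the maps $x\mapsto(x+v)/b$, $v\in D$, satisfy the open set condition.

This class is invariant under invertible affine maps. Put
$$\dim\mu=\frac{\log\#D}{\log b},\qquad L_\mu=\{h\in\mathbb R:hD\subset\mathbb Z\}.$$
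For Cantor measures $\mu,\nu$, say that **$\nu$ dominates $\mu$** if their bases have a common power, $L_\mu\cap L_\nu\ne\{0\}$, and
$$|\hat\mu(h)|\le|\hat\nu(h)|\qquad\text{for all }h\in L_\mu\cap L_\nu .$$

**Theorem C.** *Let $\mu,\nu$ be Cantor measures with $\dim\nu<\dim\mu$. Then $\mu+\nu$ has a Fourier frame if and only if $\mu$ and $\nu$ both have Fourier frames and $\nu$ does not dominate $\mu$.*

For two digits the criterion becomes explicit.

**Theorem D.** *(i) Let $3\le p<q$ be integers, $a\neq0$ and $t\in\mathbb R$. Then $\mu_p+\delta_t*\mu_{q,a}$ has a Fourier frame if and only if $p,q$ are even and at least one of $q$ and $|a|$ lies outside $p^{\mathbb Z}=\{p^j:j\in\mathbb Z\}$.*

*(ii) Let $p_1,\dots,p_n\ge3$ be distinct integers and $t_j\in\mathbb R$. Then $\sum_j\delta_{t_j}*\mu_{p_j}$ has a Fourier frame if and only if all $p_j$ are even and none is a power of another.*

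*Whenever frames exist in (i) or (ii), the ratio $B/A$ can be made arbitrarily close to $1$.*

So $\mu_4+\mu_8$ is frame-spectral, and $\mu_4+\mu_{16,a}$ is frame-spectral exactly when $|a|\notin4^{\mathbb Z}$.

## 2. Proofs of Theorems A and B

Fix $\Gamma$. Call a measure $\sigma$ *$C$-Bessel* if the upper inequality in (1) holds for $\sigma$ with constant $C$. For compactly supported $c\in L^2(\Gamma)$, put
$$Sc(x)=\int c(\xi)e_\xi(x)\,d\Gamma(\xi).$$
This is a bounded continuous function, defined without reference to $\sigma$. By Fubini's theorem,
$$\langle f,Sc\rangle_{L^2(\sigma)}=\int\langle f,e_\xi\rangle_{L^2(\sigma)}\,\overline{c(\xi)}\,d\Gamma(\xi).$$
By duality, $\sigma$ is therefore $C$-Bessel if and only if
$$\int|Sc|^2\,d\sigma\le C\|c\|^2_{L^2(\Gamma)}\quad\text{for all compactly supported }c\in L^2(\Gamma).\tag{3}$$
Since $Sc(x+t)=S(ce_t)(x)$, we obtain the following known facts (compare [DHW, FL]).

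**Lemma 1.** *If $\sigma$ is $C$-Bessel, so are its translates and all measures $\sigma'\le\sigma$. For any measure $\lambda$, the convolution $\sigma*\lambda$ is $C\lambda(\mathbb R^d)$-Bessel.*

The key point is that, on a single set of full measure, $\mu$ controls all Bessel measures at once.

**Proposition 2.** *Let $\Gamma$ be a frame measure for $\mu$ with lower bound $A$. There is a Borel set $X\subset K_\mu$ of full $\mu$-measure such that $\sigma|_X\le(C/A)\mu$ for every $C$ and every $C$-Bessel measure $\sigma$.*

*Proof.* Define $T:L^2(\mu)\to L^2(\Gamma)$ by $Tf(\xi)=\langle f,e_\xi\rangle$. Then $T$ is bounded, $T^*T\ge A$, and $T^*c=Sc$ for compactly supported $c$.

For each half-open dyadic cube $Q$, put $c_Q=T(T^*T)^{-1}1_Q$. Then
$$T^*c_Q=1_Q,\qquad\|c_Q\|^2=\langle(T^*T)^{-1}1_Q,1_Q\rangle\le\mu(Q)/A.$$
The continuous functions $g_{Q,n}=S(c_Q1_{\{|\xi|\le n\}})$ converge to $1_Q$ in $L^2(\mu)$. Fix a subsequence $g_{Q,n_k}$ that converges to $1_Q$ at every point of a Borel set $X_Q$ of full $\mu$-measure. Let $X=K_\mu\cap\bigcap_QX_Q$. The intersection is countable, so $X$ has full measure.

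If $\sigma$ is $C$-Bessel, Fatou's lemma and (3) give
$$\sigma(X\cap Q)\le\liminf_k\int|g_{Q,n_k}|^2\,d\sigma\le C\|c_Q\|^2\le\frac CA\,\mu(Q).$$
Every open set is a countable disjoint union of dyadic cubes, so the same inequality holds for open sets. Outer regularity of $\mu$ extends it to Borel sets. ∎

**Proof of Theorem A.** Each $\delta_{-t}*\mu$ is $B$-Bessel, so Proposition 2 gives (2). Applying (2) to $F\cap E$ gives translational absolute continuity.

Define
$$m(E)=\sup\sum_i\mu(E_i+t_i),$$
the supremum being over countable Borel partitions $E=\bigsqcup E_i$ and vectors $t_i$. Concatenating partitions shows that $m$ is countably superadditive on disjoint sets. Restricting a partition to each piece shows that it is countably subadditive. So $m$ is a Borel measure. It is translation invariant, and $m\ge\mu$. By (2), $m(E)\le(B/A)\mu(E)$ for $E\subset X$. ∎

**Proof of Theorem B(a).** We test the frame inequality near the edge of the support, as is done for self-similar measures in [DL, WT, W].

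Suppose $\rho=\nu*\lambda+\delta_t*\nu$ has a frame measure with bounds $A,B$. By Lemma 1, $\nu$ is $B$-Bessel.

The diagonal is $\lambda\times\lambda$-null. By Fubini's theorem, for almost every unit vector $\theta$ the set $\{(y,y'):\theta\cdot(y-y')=0\}$ is also $\lambda\times\lambda$-null. For such $\theta$, the projection of $\lambda$ in direction $\theta$ has no atoms. Replacing $\theta$ by $-\theta$ if necessary, we may assume $\lambda\{y:\theta\cdot y>\theta\cdot t\}>0$.

The function $s\mapsto\lambda\{y:\theta\cdot y>s\}$ is continuous and tends to $0$ as $s\to\infty$. Hence there is $s\ge\theta\cdot t$ such that the half-space $H=\{y:\theta\cdot y>s\}$ satisfies
$$0<\lambda(H)<A/B.$$

Let $r=\max_{x\in K_\nu}\theta\cdot x$ and $U=\{z:\theta\cdot z>r+s\}$. Neither $\delta_t*\nu$ nor $\nu*(\lambda|_{H^c})$ charges $U$. Thus $\rho|_U\le\nu*(\lambda|_H)$, and $\rho|_U$ is $B\lambda(H)$-Bessel by Lemma 1. Also $\rho(U)>0$, because $\nu(U-y)>0$ for every $y\in H$. Testing with $f=1_U$ gives
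$$A\rho(U)\le B\lambda(H)\rho(U),$$
a contradiction. ∎

**Proof of Theorem B(b).** Suppose $\rho$ is translationally absolutely continuous, with associated set $X$. Taking $E=X$ gives $(\delta_s*\rho)|_X\ll\rho$ for all $s$. Since $\delta_s*\nu\ll\delta_{s-t}*\rho$, we also have $(\delta_s*\nu)|_X\ll\rho$ for all $s$.

For $s\in K_\lambda$ these restrictions are pairwise singular. As $\rho$ is finite, only countably many of them are nonzero. Since $\lambda$ is non-atomic,
$$(\nu*\lambda)(X)=\int(\delta_s*\nu)(X)\,d\lambda(s)=0.$$
Hence $\nu*\lambda\perp\rho$, contrary to the hypothesis. So $\rho$ is translationally singular, and by Theorem A it has no frame measure. ∎

## 3. Constructing frames from weak limits of exponentials

Let $\mathcal W(\rho)$ be the set of weak limits in $L^2(\rho)$ of sequences $e_{\xi_k}$ with $|\xi_k|\to\infty$. Its elements have modulus at most $1$. It is weakly closed, because the weak topology is metrizable on bounded sets, and it is invariant under multiplication by each $e_\xi$.

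Multiplication by a bounded function is weakly continuous. So if $\chi,\psi\in\mathcal W(\rho)$ and $e_{\xi_k}\to\psi$ weakly, then $\chi\psi=\lim\chi e_{\xi_k}\in\mathcal W(\rho)$. This semigroup property is classical in the theory of generalized characters.

The next proof combines Lev's device of repeating frequencies [L, Theorem 2.1] with moving frequencies far away, as in the sparse spectra of [DHL].

**Proposition 3.** *Let $\rho=\sigma_1+\dots+\sigma_n$, where the $\sigma_j$ are mutually singular and have Fourier frames with bounds $A_j,B_j$. Put $\kappa=\max_jB_j/A_j$. Suppose that for each $j$ there are $\chi_j\in\mathcal W(\rho)$ and a constant $c_j\neq0$ with*
$$\chi_j=c_j\quad\sigma_j\text{-a.e.},\qquad\|\chi_j\|_{L^\infty(\sigma_i)}<|c_j|\quad(i\ne j).$$
*Then for every $\epsilon>0$, $\rho$ has a Fourier frame with $B/A<\kappa+\epsilon$.*

*Proof.* We use the following consequence of the triangle inequality in $\ell^2$. If $(u_k)$ is a frame with bounds $A,B$, and $(r_k)$ has upper frame bound $C<A$, then $(u_k+r_k)$ is a frame with bounds $(\sqrt A-\sqrt C)^2$ and $(\sqrt B+\sqrt C)^2$.

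*Step 1: a weighted frame in $\mathcal W(\rho)$.* Let $Y_j$ be disjoint Borel sets carrying the $\sigma_j$, and let $\Lambda_j$ be the given frequency sets. The vectors $A_j^{-1/2}1_{Y_j}e_\xi$, for $\xi\in\Lambda_j$ and $1\le j\le n$, form a frame for $L^2(\rho)$ with bounds $1,\kappa$. Enumerate them as $(u_k)$.

By hypothesis, $(\chi_j/c_j)^r\to1_{Y_j}$ in $L^\infty(\rho)$ as $r\to\infty$. Also $\chi_j^re_\xi\in\mathcal W(\rho)$ and $|c_j|\le1$. So, given $0<\delta<1$, we can choose $\psi_k\in\mathcal W(\rho)$ and scalars $z_k$ with
$$|z_k|\ge\min_jA_j^{-1/2},\qquad\sum_k\|u_k-z_k\psi_k\|^2\le\delta^2 .$$
Then $(z_k\psi_k)$ is a frame with bounds $(1-\delta)^2$ and $(\sqrt\kappa+\delta)^2$.

*Step 2: replacing weights by repetitions.* For all large $N$, the integers $N_k=\lceil N|z_k|^2\rceil$ satisfy $N_k\le(1+\delta)N|z_k|^2$ for every $k$. List each $\psi_k$ exactly $N_k$ times. This gives a sequence $(\phi_l)_{l\ge1}$ in $\mathcal W(\rho)$ that is a frame with bounds
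$$A'=N(1-\delta)^2,\qquad B'=N(1+\delta)(\sqrt\kappa+\delta)^2.$$

*Step 3: returning to exponentials.* Choose distinct $\xi_l$ inductively so that the errors $r_l=e_{\xi_l}-\phi_l$ satisfy
$$|\langle r_l,r_i\rangle|\le2^{-l-i}\qquad(i<l).$$
This is possible because $\phi_l\in\mathcal W(\rho)$.

The Gram matrix of $(r_l)$ has diagonal entries at most $4\rho(\mathbb R^d)$, and its off-diagonal absolute row sums are at most $1$. By Schur's test, $(r_l)$ has upper frame bound $C=4\rho(\mathbb R^d)+1$, which does not depend on $N$.

For large $N$, the system $(e_{\xi_l})$ is therefore a frame with bounds $(\sqrt{A'}-\sqrt C)^2$ and $(\sqrt{B'}+\sqrt C)^2$. Take $\delta$ small and then $N$ large. ∎

## 4. Proof of Theorem C

Let $\mu$ be a Cantor measure with base $b$, digit set $D$ and dimension $s$. By Hutchinson's theorem [H], $\mu$ is normalized $s$-dimensional Hausdorff measure on $K_\mu$, and $\mu(I)\le C|I|^s$ for all intervals $I$. In particular, Cantor measures of different dimensions are mutually singular.

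Since $K_\mu$ is Lebesgue-null, the image of $\mu$ in $\mathbb R/\tau^{-1}\mathbb Z$ is never Haar measure. Hence
$$\text{for each }\tau>0\text{ there is }h\in\tau\mathbb Z\setminus\{0\}\text{ with }\hat\mu(h)\ne0.\tag{4}$$

Call $\mu$ *untranslated* if $t=0$. In that case
$$\hat\mu(\xi)=\prod_{k\ge1}M_D(\xi/b^k),\qquad M_D(\xi)=\frac1{\#D}\sum_{v\in D}e^{2\pi iv\xi}.$$

**Lemma 4.** *Let $\mu$ be untranslated.*

*(i) If $h\in L_\mu$, then $e_{hb^n}$ converges weakly in $L^2(\mu)$ to the constant $\hat\mu(h)$.*

*(ii) Suppose $k_n\to\infty$ are integers and $\xi_n/b^{k_n}\to y$. Suppose also that some $v\in D$ satisfies $b^jyv\notin\mathbb Z$ for all $j\ge0$. Then $e_{\xi_n}\to0$ weakly in $L^2(\mu)$.*

*Proof.* Exponentials span a dense subspace of $L^2(\mu)$, so it suffices to integrate against each $e_\eta$. For (i),
$$\hat\mu(hb^n+\eta)=\hat\mu(h+\eta/b^n)\prod_{k=1}^nM_D(\eta/b^k)\longrightarrow\hat\mu(h)\hat\mu(\eta).$$

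For (ii), keep only the factors with $k=k_n-j$, $0\le j\le J$. This gives
$$\limsup_n|\hat\mu(\xi_n+\eta)|\le\prod_{j=0}^J|M_D(b^jy)|.$$
The distance from $b^jyv$ to $\mathbb Z$ is never zero. Whenever it is less than $1/(2b)$, it is multiplied by $b$ at the next step. So it is at least $1/(2b)$ for infinitely many $j$. For these $j$,
$$|M_D(b^jy)|\le\frac{\#D-2+2\cos(\pi/2b)}{\#D}<1.$$
Let $J\to\infty$. ∎

**Lemma 5.** *If $\nu$ does not dominate $\mu$, there are frequencies with $|\xi_n|\to\infty$ and constants with $|c'|<|c|$ such that $e_{\xi_n}\to c$ weakly in $L^2(\mu)$ and $e_{\xi_n}\to c'$ weakly in $L^2(\nu)$. If the bases have no common power, one can take $c'=0$.*

*Proof.* Translations only introduce unimodular factors, which converge along a subsequence. So assume both measures are untranslated. Let $b,b'$ be the bases of $\mu,\nu$.

Suppose first that the bases have a common power $R$ and that $L_\mu\cap L_\nu\neq\{0\}$. Then some $h\in L_\mu\cap L_\nu$ has $|\hat\mu(h)|>|\hat\nu(h)|$. Necessarily $h\ne0$. Take $\xi_n=hR^n$ and apply Lemma 4(i) to both measures.

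In the remaining cases, use (4) to fix $h\in L_\mu\setminus\{0\}$ with $\hat\mu(h)\ne0$. Fix also a nonzero digit $v$ of $\nu$.

- If there is a common power $R$ but $L_\mu\cap L_\nu=\{0\}$, then $hv$ is irrational, since otherwise a nonzero integer multiple of $h$ would lie in $L_\nu$. Take $\xi_n=hR^n$ and $y=h$.
- If there is no common power, choose $y$ of the same sign as $h$ with $yv$ irrational. Since $\log b/\log b'$ is irrational, there are integers $l_n,k_n\to\infty$ with $hb^{l_n}/(b')^{k_n}\to y$. Take $\xi_n=hb^{l_n}$.

In both cases, Lemma 4(i) for $\mu$ gives $c=\hat\mu(h)$, and Lemma 4(ii) for $\nu$ gives $c'=0$. ∎

Next we extend domination from the lattice to the whole line. Put $w(\eta)=(1+|\eta|)^{-4}$.

**Lemma 6.** *If $\nu$ dominates $\mu$, there is a constant $C$ such that*
$$|\hat\mu(\xi)|^2\le C\int|\hat\nu(\xi+\eta)|^2w(\eta)\,d\eta\qquad(\xi\in\mathbb R).\tag{5}$$

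*Proof.* After translations and a common dilation, we may assume both measures are untranslated and $L_\mu\cap L_\nu=\mathbb Z$. All digits are then integers. Let $R$ be a common power of the bases. Then
$$\hat\mu(R\xi)=P(\xi)\hat\mu(\xi),\qquad|\hat\nu(R\xi)|\le|\hat\nu(\xi)|,$$
where $P$ is a nonzero $1$-periodic trigonometric polynomial.

By (4), fix an integer $h\neq0$ with $\hat\mu(h)\ne0$. Then $P(h/R^k)\ne0$ for all $k\ge1$. Fix $l\geq1$ with $K_\mu\subset I=(-R^l/2,R^l/2)$. For $n>l$ put
$$Z=hR^{-n}+R^{-l}\mathbb Z.$$

We claim that for large $n$, $P(R^ix)\ne0$ whenever $x\in Z$ and $0\le i<n$. If $i\ge l$, then $P(R^ix)=P(hR^{i-n})\neq0$. If $i<l$, then $R^ix$ differs from a point of $R^{-l}\mathbb Z$ by the small nonzero number $hR^{i-n}$. Since $P$ has only finitely many zeros modulo $1$, the claim follows.

Fix such an $n$. The set $Z$ is finite modulo $1$, so $\prod_{i<n}|P(R^ix)|$ is bounded below on $Z$ by a positive constant. Since $R^nZ\subset\mathbb Z$,
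$$|\hat\mu(x)|\le C|\hat\mu(R^nx)|\le C|\hat\nu(R^nx)|\le C|\hat\nu(x)|\qquad(x\in Z).$$

Choose $\phi\in C_c^\infty(I)$ equal to $1$ on $K_\mu$. Expand $\phi e_\xi$ in the orthogonal basis $(e_x)_{x\in Z}$ of $L^2(I)$. The series converges uniformly, and integrating it against $\mu$ gives
$$\hat\mu(\xi)=R^{-l}\sum_{x\in Z}\hat\phi(\xi-x)\hat\mu(x).$$
By Cauchy–Schwarz and the rapid decay of $\hat\phi$,
$$|\hat\mu(\xi)|^2\le C\sum_{x\in Z}w(\xi-x)|\hat\nu(x)|^2.$$

Similarly, $\hat\nu=\hat\psi*\hat\nu$ for any $\psi\in C_c^\infty$ equal to $1$ on $K_\nu$. Hence
$$|\hat\nu(x)|^2\le C\int w(x-y)|\hat\nu(y)|^2\,dy.$$
Finally, $\sum_{x\in Z}w(\xi-x)w(x-y)\le Cw(\xi-y)$, because one of $|\xi-x|$ and $|x-y|$ is at least $|\xi-y|/2$. These three estimates give (5). ∎

**Proof of Theorem C.** *Necessity.* Let $\Gamma$ be a frame measure for $\mu+\nu$ with bounds $A,B$. Since $\mu\perp\nu$, it is a frame measure for each summand with the same bounds. In particular, a Fourier frame for the sum is one for each summand.

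Suppose $\nu$ dominates $\mu$, and let $R$ be a common power of the bases. Frame bounds are translation invariant, so we may now take each measure untranslated.

Let $\sigma$ be either measure. Its restriction to $R^{-n}K_\sigma\subset K_\sigma$ is $R^{-n\dim\sigma}$ times its image under $x\mapsto R^{-n}x$. Applying (1) to $f=e_{-R^n\eta}1_{R^{-n}K_\sigma}$ gives
$$AR^{n\dim\sigma}\le\int|\hat\sigma(R^{-n}\xi+\eta)|^2\,d\Gamma(\xi)\le BR^{n\dim\sigma}\qquad(\eta\in\mathbb R).$$
Now evaluate (5) at $R^{-n}\xi$ and integrate against $\Gamma$. We get
$$AR^{n\dim\mu}\le CB\|w\|_1R^{n\dim\nu}\quad\text{for all }n.$$
This contradicts $\dim\nu<\dim\mu$.

*Sufficiency.* We first show that $\mu$ cannot dominate $\nu$. Fix $s$ with $\dim\nu<s<\dim\mu$. By the Fourier formula for Riesz energy [M, Chapter 3], a measure $\sigma$ has finite $s$-energy exactly when
$$\mathcal E(\sigma)=\int|\hat\sigma(\xi)|^2(1+|\xi|)^{s-1}d\xi<\infty.$$
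The bound $\mu(I)\le C|I|^{\dim\mu}$ gives $\mathcal E(\mu)<\infty$. Since $K_\nu$ has Hausdorff dimension less than $s$, we have $\mathcal E(\nu)=\infty$.

If $\mu$ dominated $\nu$, then Lemma 6 and the inequality
$$(1+|\xi|)^{s-1}\le(1+|\xi+\eta|)^{s-1}(1+|\eta|)$$
would give $\mathcal E(\nu)\le C\mathcal E(\mu)$, which is impossible.

Thus neither measure dominates the other. Apply Lemma 5 in both directions. This gives two elements of $\mathcal W(\mu+\nu)$ satisfying the hypothesis of Proposition 3, so $\mu+\nu$ has a Fourier frame. ∎

## 5. Proof of Theorem D

Put $M(x)=(1+e^{2\pi ix})/2$, so that $\hat\mu_p(\xi)=\prod_{k\ge1}M(\xi/p^k)$. We use three elementary facts.

- **(F1)** $\hat\mu_p(pg)=\hat\mu_p(g)$ for $g\in\mathbb Z$.
- **(F2)** The zeros of $\hat\mu_p$ are the numbers $p^kl/2$ with $k\ge1$ and $l$ odd. For even $p$ they are integers.
- **(F3)** Suppose $p$ is even, $p^\alpha=q^\beta$ with $\alpha,\beta\geq1$, and $q/p^r$ is a ratio of odd integers for some $r\in\mathbb Z$. Then $q=p^r$. Indeed, $(q/p^r)^\beta=p^{\alpha-r\beta}$ is a ratio of odd integers only if $\alpha=r\beta$.

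The summands in Theorem D are mutually singular, so a frame for the sum is a frame for every partial sum. By [DLT], all bases must then be even. We assume this from now on.

By [JP], each summand has an orthonormal basis of exponentials. Hence $\kappa=1$ in Proposition 3. All our frames come from that proposition, so the assertion about $B/A$ will follow.

### Part (i)

Let $\nu=\mu_{q,a}$, so $\hat\nu(\xi)=\hat\mu_q(a\xi)$. By Theorem C, it suffices to show that $\nu$ dominates $\mu_p$ if and only if $q,|a|\in p^{\mathbb Z}$. We may assume $a>0$.

Suppose $q,a\in p^{\mathbb Z}$. The product defining $\hat\mu_q$ is part of the product defining $\hat\mu_p$. If $h$ and $ah$ are integers, (F1) gives
$$|\hat\mu_p(h)|=|\hat\mu_p(ah)|\le|\hat\mu_q(ah)|.$$
So $\nu$ dominates $\mu_p$.

Conversely, suppose $\nu$ dominates $\mu_p$. Then $a$ is rational and there is a common power $R=p^\alpha=q^\beta$.

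**Step 1: $q=p^r$ and $a=p^j/u$, with $r,j\in\mathbb Z$ and $u$ a positive odd integer.**

Fix $k\in\{0,1\}$ and put $y=q^k/(2a)$. For odd $l$ and $n\ge1$, the factor of index $k+\beta n$ in the product for $\hat\nu$ gives
$$|\hat\nu(lyR^n+\eta)|\le\Big|M\Big(\frac l2+\frac{a\eta}{q^kR^n}\Big)\Big|\le\pi a|\eta|R^{-n}.$$
Hence (5) yields
$$|\hat\mu_p(lyR^n)|\le Cp^{-\alpha n}.\tag{6}$$

We claim that $p^jy\in\frac12+\mathbb Z$ for some $j\in\mathbb Z$. Suppose not. Choose a positive multiple $V$ of $p$ with $Vy\in\mathbb Z$. Let $l$ range over the $\varphi(V)$ integers in $[1,V]$ coprime to $V$; they are all odd.

Multiplication by $l$ does not change the reduced denominator of $p^jy$. So $M(p^jly)\ne0$ for every $j\in\mathbb Z$, and in particular $\hat\mu_p(ly)\neq0$. For $j\ge0$, the product $\prod_l2M(p^jly)$ is the norm of a nonzero algebraic integer in $\mathbb Q(e^{2\pi i/V})$, so its modulus is at least $1$. Therefore
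$$\prod_l|\hat\mu_p(lyR^n)|=\prod_l\Big(|\hat\mu_p(ly)|\prod_{j=0}^{\alpha n-1}|M(p^jly)|\Big)\ge c\,2^{-\alpha n\varphi(V)},$$
with $c>0$ independent of $n$. Since $p>2$, this contradicts (6), and the claim is proved.

Taking $k=0$ and $k=1$, we find $j,j'\in\mathbb Z$ such that $u=p^j/a$ and $p^{j'}q/a$ are odd integers. By (F3), $q=p^r$ with $r=j-j'$.

**Step 2: $u$ divides a power of $p$.**

Otherwise $q^ia\notin\mathbb Z$ for all $i\geq0$. Lemma 4(ii), with $\xi_n=q^n$ and $y=1$, then gives $\hat\nu(q^n+\eta)\to0$ for every $\eta$. By (5) and dominated convergence, $\hat\mu_p(q^n)\to0$. But $\hat\mu_p(q^n)=\hat\mu_p(1)\ne0$ by (F1) and (F2).

**Step 3: $u=1$.**

For $g\in\mathbb Z$, apply domination at $h=gq^n/a$ with $n$ large. By (F1),
$$|\hat\mu_p(ug)|\le|\hat\mu_q(g)|\qquad(g\in\mathbb Z).\tag{7}$$
Since $u$ is odd,
$$Q(x)=\frac{M(ux)}{M(x)}\prod_{i=1}^{r-1}M(up^ix)$$
is a $1$-periodic trigonometric polynomial with $Q(0)=1$. The continuous function $G(\xi)=\prod_{k\ge1}Q(\xi/q^k)$ satisfies
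$$\hat\mu_p(u\xi)=G(\xi)\hat\mu_q(\xi).$$

We first show that $|G|\le1$ on all of $\mathbb Z$, including the zeros of $\hat\mu_q$. Let
$$\mathcal A=\{g\in\mathbb Z\setminus\{0\}:\hat\mu_q(g)\ne0\},\qquad\gamma=\sup_{\mathcal A}|G|.$$
By (4) and (7), $0<\gamma\le1$. Take $g\in\mathcal A$ and $h\in\mathbb Z$. For large $n$ the number $h+g/q^n$ is not an integer, so by (F2)
$$\hat\mu_q(g+hq^n)=\hat\mu_q(h+g/q^n)\prod_{k=1}^nM(g/q^k)\ne0.$$
Thus $g+hq^n\in\mathcal A$ for large $n$. The same factorization for $G$ gives $G(g+hq^n)\to G(h)G(g)$, so $|G(h)G(g)|\le\gamma$. Taking the supremum over $g\in\mathcal A$ gives $|G(h)|\le1$.

For $x\in\frac12+\mathbb Z$ we have $|Q(x)|=u$ and $qx\in\mathbb Z$. Hence
$$1\ge|G(qx)|=u|G(x)|\ge u|\hat\mu_p(ux)|\qquad(x\in\tfrac12+\mathbb Z).\tag{8}$$

Suppose $u>1$, and let $s\ge1$ be minimal with $u\mid p^s$. By minimality, some odd prime divides $u$ at least $s$ times, so $u\ge3^s$. The integer $J=p^s/u$ is even.

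Let $x$ run over the $J$ points of $\frac12+\mathbb Z$ in $(-J/2,J/2)$. Then $z=e^{2\pi ix/J}$ runs over the roots of $z^J+1$, and
$$\hat\mu_p(ux)=2^{-s}F(z)\,\hat\mu_p(x/J),\qquad F(z)=\prod_{i=0}^{s-1}\big(1+z^{p^i}\big).$$
As $ux\notin\mathbb Z$, (F2) shows that $F$ vanishes at none of these roots. The product of its values there is a resultant of integer polynomials, hence a nonzero integer. So $|F(z)|\ge1$ for some such $x$. Moreover, since $|x/J|<1/2$ and $p\ge4$,
$$|\hat\mu_p(x/J)|\ge1-\frac{\pi^2}{8(p^2-1)}>0.9.$$
For this $x$ we get $u|\hat\mu_p(ux)|\ge0.9\,(3/2)^s>1$, contradicting (8).

Thus $u=1$ and $a\in p^{\mathbb Z}$. This proves (i).

### Part (ii)

Necessity follows from (i), applied to each pair of summands.

For sufficiency, put $\sigma_j=\delta_{t_j}*\mu_{p_j}$ and $\rho=\sum_j\sigma_j$. Fix $i\ne j$. We claim there are frequencies with $|\xi_k|\to\infty$ such that $e_{\xi_k}$ tends weakly to a nonzero constant in $L^2(\mu_{p_i})$ and to $0$ in $L^2(\mu_{p_j})$.

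If $p_i,p_j$ have no common power, this is Lemma 5. If they have a common power $R$, put $h=p_j/2$. Then $\hat\mu_{p_j}(h)=0$. On the other hand $\hat\mu_{p_i}(h)\ne0$ by (F2) and (F3), because $p_j$ is not a power of $p_i$. So $\xi_k=hR^k$ works, by Lemma 4(i).

Pass to a subsequence along which $e_{\xi_k}(t_i)$ converges and $e_{\xi_k}$ converges weakly in $L^2(\rho)$. The limit $\chi_{ij}\in\mathcal W(\rho)$ is a nonzero constant $\sigma_i$-a.e. and vanishes $\sigma_j$-a.e.

The product $\chi_i=\prod_{j\ne i}\chi_{ij}$ belongs to $\mathcal W(\rho)$. It is a nonzero constant $\sigma_i$-a.e. and vanishes almost everywhere for every other summand. Proposition 3 now gives a Fourier frame for $\rho$. ∎
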